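\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\SCM}{SCM}
\DeclareMathOperator{\WCM}{WCM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm b}}
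\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\w}[1]{\widetilde{#1}}
\newcommand{\uu}[1]{\underline{\underline{#1}}}

\begin{document}
\title[Special CM Modules in Arbitrary Dimension]{Frobenius Categories of Special Cohen--Macaulay Modules in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Wemyss proved that the special CM modules over a rational surface singularity form a Frobenius category. We give a necessary and sufficient condition for this to hold over a complete normal CM singularity of any dimension $d\geq2$, and we describe the projective objects and the stable category. In odd dimension the non-Gorenstein solutions are exactly the threefolds of index two with an isolated non-Gorenstein point. There are also solutions in dimension four. For Wunram's definition of special modules, which is different when $d>2$, we extend the theorem of Iyama and Wemyss and its geometric interpretation to a class of singularities occurring in every dimension.
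\end{abstract}
\maketitle

\section{Introduction}

The maximal Cohen--Macaulay (=CM) modules over a CM local ring $R$ form a Frobenius category only when $R$ is Gorenstein, and then by Buchweitz \cite{Buch} the stable category is the singularity category of $R$. For rational surface singularities, Iyama and Wemyss found a replacement. They showed in \cite{IW1} that the special modules of Wunram's McKay correspondence \cite{Wun} are the objects of
\[
\SCM(R)=\{M\in\CM(R)\mid \Ext^1_R(M,R)=0\}.
\]
In \cite[4.2, 4.5]{IW2} they proved that this category is Frobenius, and that its non-free indecomposable projective objects correspond to the exceptional curves other than the $(-2)$-curves.

Iyama, Kalck, Wemyss and Yang \cite{IKWY} later identified the stable category with the singularity category of the surface obtained by contracting the $(-2)$-curves. Recently Uehara \cite{Ue} extended both results to arbitrary characteristic and to sheaves on partial resolutions. These results all concern rational surface singularities. The original proof rests on the formula $\Omega M\cong M^*$ for special $M$, which comes from the minimal resolution and is not available more generally. The definition of $\SCM(R)$, on the other hand, makes sense for every CM ring, so one can ask what the correct hypothesis for the theorem is.

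We answer this question for complete normal CM local domains of any dimension $d\geq2$, with infinite residue field of any characteristic. Writing $\omega$ for the canonical module, we prove in Theorem~\ref{main} that \emph{$\SCM(R)$ is Frobenius if and only if $R$ is Gorenstein on the punctured spectrum and}
\[
\Omega\omega\cong\Omega^{d-1}\bigl((\Omega\omega)^*\bigr)\quad\textit{up to free summands.}
\]
The projective objects then form $\add(R\oplus T)$, where $T$ is the universal extension of $\omega$ by a free module, and the stable category is the singularity category of $\End_R(R\oplus T)$.

The meaning of the criterion depends strongly on the dimension (Theorem~\ref{explicit}). Suppose that $R$ has an isolated non-Gorenstein point. For $d=2$ the criterion says that the blow-up of $\omega$ has $H^1(\cO)=0$, and this case contains the theorem of Iyama and Wemyss. For $d=3$ it says that $\omega$ has order two in the class group. For odd $d\geq5$ it never holds, and for $d\geq 4$ it never holds when $R$ is $\mathbb Q$-Gorenstein. It does hold for some fourfolds, such as the cone over the product of a line and a cubic surface. Thus the classification is explicit for surfaces, in all odd dimensions, and for all $\mathbb Q$-Gorenstein rings. In the remaining cases we have the criterion but no geometric list, and we do not know whether non-Gorenstein examples exist in even dimension $d\geq6$.

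Wunram characterized special modules by the condition that $(M\otimes_R\omega)/\text{torsion}$ is CM. When $d>2$ this defines a different category, which is less rigid. In Theorem~\ref{wunram} we show, in any dimension, that it is Frobenius whenever $\omega^2=J\omega$ for a two-generated ideal $J\subseteq\omega$. The blow-up of $\omega$ is then Gorenstein, and its singularity category is the stable category. Here the non-Gorenstein locus need not be isolated.

Several ingredients come from earlier work. The universal extension is used in \cite[2.6]{IW2}, and its geometric form, together with the tilting theory in \S6, is due to Van den Bergh \cite{VdB}. Our duality is an instance of Auslander--Bridger theory \cite{AB}, and for $d=2$ it is \cite[2.9]{IW1}. The Frobenius category that appears for threefolds of index two is described by canonical covers, as in Dao--Iyama--Takahashi--Wemyss \cite{DITW}, so in that dimension the main point is that there are no others. The key steps here are Proposition~\ref{isolated}, which isolates the non-Gorenstein locus, and Theorem~\ref{summands}, which recovers each summand of $T$ from its determinant without any resolution of singularities.

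\section{Conventions and Background}

Throughout, $(R,\m,k)$ is a complete normal CM local domain of dimension $d\geq2$ with $k$ infinite. It need not contain a field. We put $U=\Spec R\setminus\{\m\}$ and $(-)^*=\Hom_R(-,R)$. We regard $\omega$ as a divisorial ideal, so $\omega^n$ is a power and $\omega^{\oplus n}$ a direct sum. Modules are finitely generated unless stated otherwise, and so satisfy the Krull--Schmidt theorem. We write $M\sim M'$ if $M$ and $M'$ are isomorphic up to free summands. The determinant $\det M=(\bigwedge^{\rk M}M)^{**}$ defines a class in $\Cl(R)$, additive on short exact sequences.

\begin{defin}
A CM module $M$ is \emph{special} if $\Ext^1_R(M,R)=0$. The special CM modules form the category $\SCM(R)$.
\end{defin}

This category is closed under extensions and summands. As in \cite{IW2}, an extension closed subcategory $\cE$ of an abelian category always carries the inherited exact structure. An object $P\in\cE$ is \emph{relatively projective} if $\Ext^1(P,\cE)=0$, and there are \emph{enough} such objects if every object is a quotient of one with kernel in $\cE$. Relatively injective objects are defined dually. The category is \emph{Frobenius} if it has enough of both and the two classes coincide. Factoring out the maps through these objects then gives the triangulated stable category $\uu{\cE}$ \cite{Hap}. We write $\Dsg(\Lambda)=\Db(\fmod\Lambda)/\Kb(\proj\Lambda)$ for a noetherian ring and $\Dsg(X)=\Db(\coh X)/\Perf X$ for a scheme.

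For a reflexive module $M$, a minimal generating set of $\Ext^1_R(M,R)$ defines the \emph{universal extension}
\begin{equation}\label{univ}
0\to R^{\oplus a}\to T(M)\to M\to0.
\end{equation}
The module $T(M)$ is reflexive, $\det T(M)\cong\det M$, and $\Ext^1_R(T(M),R)=0$. In particular $T(M)$ is special if $M$ is CM. We put $T=T(\omega)$.

\begin{lemma}\label{schanuel}
If $0\to F\to E\to M\to0$ is exact with $F$ free, $M$ reflexive and $\Ext^1_R(E,R)=0$, then $E\sim T(M)$.
\end{lemma}
\begin{proof}
The fibre product $E\times_MT(M)$ is isomorphic to both $E\oplus R^{\oplus a}$ and $T(M)\oplus F$.
\end{proof}

We use the following known results.

\begin{thm}\label{known}
\textnormal{(1) \cite{AB}, \cite[3.8]{EG}.} If $R$ is Gorenstein on $U$, then every CM module $M$ is $d$-torsionfree. That is, there is an exact sequence $0\to M\to F_{-1}\to\cdots\to F_{-d}$ with $F_i$ free such that $F_{-d}^*\to\cdots\to F_{-1}^*\to M^*\to0$ is exact. In particular $\Ext^i_R(M^*,R)=0$ for $1\leq i\leq d-2$.\\
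\textnormal{(2) \cite{Miy}.} An exact sequence $0\to M'\to M\to M''\to0$ of $R$-modules with $M\cong M'\oplus M''$ splits.\\
\textnormal{(3) \cite[\S2.2]{IKWY}.} Let $\cE$ be a Frobenius category whose projective objects form $\add P$, with $\End_\cE(P)$ noetherian. Then $\Hom_\cE(P,-)$ induces a fully faithful triangle functor $\uu\cE\to\Dsg(\End_\cE(P))$.
\end{thm}

For a divisorial ideal $I$, let $\pi\colon X_I\to\Spec R$ be its blow-up and $\cO(1)=I\cO_{X_I}$. For a reflexive module $M$ put $\w M=\pi^*M/\text{torsion}$. Since $\pi$ is an isomorphism outside a subset of codimension at least two in $\Spec R$, we have $H^0(\w M)=M$. In particular $H^0(\cO)=R$ and $H^0(\cO(1))=I$. Conversely, a globally generated torsion-free sheaf with module of sections $M$ is isomorphic to $\w M$. We write $X=X_\omega$ and $\cF^\vee=\mathcal Hom(\cF,\cO)$.

\begin{lemma}\label{cech}
Suppose that $\omega^2=J\omega$, where $J=(u,v)\subseteq\omega$. Then $u,v$ generate $\cO_X(1)$, coherent sheaves on $X$ have no cohomology in degrees $\geq2$, and $H^1(\cO_X)=0$.
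\end{lemma}
\begin{proof}
We may assume $u,v\neq0$. Cancelling the invertible sheaf $\omega\cO_X$ gives $J\cO_X=\cO(1)$, so $X$ is covered by $\Spec R[\omega/u]$ and $\Spec R[\omega/v]$. The intersection has coordinate ring $\bigcup_n\omega^{2n}/(uv)^n$. Since $\omega^{2n}=J^{2n-1}\omega\subseteq u^n\omega^n+v^n\omega^n$, every \v Cech cocycle is a coboundary.
\end{proof}

\section{Universal Extensions and Chern Classes}

Over a rational surface singularity, a special module is determined up to free summands by its first Chern class \cite{AV,Wun}. In this section we prove a statement of the same kind for the summands of $T(I)$, where $I$ is a divisorial ideal. All sheaves are on $X_I$.

\begin{lemma}\label{bundle}
The sequence \eqref{univ} for $I$ induces an exact sequence
\[
0\to\cO^{\oplus a}\to\w{T(I)}\to\cO(1)\to0.
\]
\end{lemma}
\begin{proof}
Let $s,t\in T(I)$ have images $u,v\in I$. Then $vs-ut\in R^{\oplus a}$. At a prime of height one the sequence \eqref{univ} splits, so there $vs-ut$ lies in $I^{\oplus a}$. Since $I$ is reflexive, $vs-ut\in I^{\oplus a}$. On the chart where $v$ generates $\cO(1)$ we therefore have
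\[
s=(u/v)t+(vs-ut)/v\in\cO t+\cO^{\oplus a}.
\]
Thus on this chart $\w{T(I)}=\cO t\oplus\cO^{\oplus a}$, which proves the claim.
\end{proof}

When $d=2$ the fibres of $\pi$ have dimension at most one, so a coherent sheaf $\cF$ has $H^2(\cF)=0$, and $H^1(\cF)$ has finite length $h^1(\cF)$. The sequence above is exact on global sections, so in this case
\begin{equation}\label{length}
h^1(\w{T(I)})=(\rk T(I)-1)\,h^1(\cO)+h^1(\cO(1)).
\end{equation}

\begin{prop}\label{split}
Suppose that $I$ is locally free on $U$, and that $T(I)=T_1\oplus T_2$. Put $I_j=\det T_j$.\\
\textnormal{(1)} If $I_1\cong R$, then $T_1$ is free.\\
\textnormal{(2)} We have $T(I)\sim T(I_1)\oplus T(I_2)$.
\end{prop}
\begin{proof}
Both statements are clear if some $T_j$ is zero, so assume that $n_j=\rk T_j\geq1$. Let $e_1,\dots,e_a$ be the basis of $R^{\oplus a}$. We identify $\det T(I)$ with $I$ by sending $e_1\wedge\dots\wedge e_a\wedge t$ to the image of $t$, and realize $I_1,I_2$ compatibly as fractional ideals with $(I_1I_2)^{**}=I$. Let $B_j\subseteq I_j$ be the image of $\bigwedge^{n_j}T_j$. As $\bigwedge^{a+1}T(I)\to I$ is surjective, we have $B_1B_2=I$.

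(1) We may arrange that $I_1=R$ and $I_2=I$. Then $B_1I=I$, so $B_1=R$ by Nakayama's lemma. Hence some $n_1$ elements of $T_1$ have a unit as their exterior product. They define a map $R^{\oplus n_1}\to T_1$ of reflexive modules which is bijective in codimension one, and so bijective.

(2) By Lemma~\ref{bundle} each $\w T_j$ is a globally generated vector bundle. Its determinant is $\cL_j=B_j\cO$, and $\cL_1\otimes\cL_2=\cO(1)$. Since $k$ is infinite, we can choose $s_1\in B_1$ not vanishing identically on any irreducible component $\Phi$ of the closed fibre. We then choose $s_2\in B_2$ not vanishing identically on any component of any $\Phi\cap\{s_1=0\}$.

Suppose that $s_1,s_2$ have a common zero on $\Phi$. Then $\dim\Phi\geq2$, and $c_1(\cL_1)c_1(\cL_2)\cap[\Phi]$ is represented by a non-zero effective cycle, so it has positive degree with respect to $\cO(1)$. Chern classes of globally generated bundles have non-negative degree \cite[Example 12.1.7]{Ful}. This contradicts the equation
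\[
0=c_2(\w{T(I)})=c_2(\w T_1)+c_1(\cL_1)c_1(\cL_2)+c_2(\w T_2)
\]
given by Lemma~\ref{bundle}. Since $\pi$ is proper, it follows that $s_1,s_2$ have no common zero on $X_I$. Thus there is an exact Koszul complex
\begin{equation}\label{koszul}
0\to\cO\to\cL_1\oplus\cL_2\to\cO(1)\to0.
\end{equation}
Now $\pi$ is an isomorphism over $U$, and taking sections there gives an exact sequence $0\to R\to I_1\oplus I_2\to I$. We claim that the last map is surjective. If $d\geq3$, this holds because $H^1(U,\cO)=0$.

If $d=2$, the closed fibre has dimension at most one. A general section of a globally generated bundle of rank at least two therefore vanishes nowhere on it, and hence nowhere on $X_I$. By induction there are exact sequences $0\to\cO^{\oplus (n_j-1)}\to\w T_j\to\cL_j\to0$, so that $h^1(\w T_j)\leq(n_j-1)h^1(\cO)+h^1(\cL_j)$. Adding these inequalities and using \eqref{length} gives
\[
h^1(\cL_1\oplus\cL_2)\geq h^1(\cO)+h^1(\cO(1)).
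\]
Hence $H^1(\cO)\to H^1(\cL_1\oplus\cL_2)$ is injective and \eqref{koszul} is exact on global sections. As $H^0(\cL_j)\subseteq I_j$, the claim follows.

The composite $T(I_1)\oplus T(I_2)\to I_1\oplus I_2\to I$ is now surjective with free kernel, so Lemma~\ref{schanuel} applies.
\end{proof}

\begin{thm}\label{summands}
Let $I$ be a divisorial ideal which is locally free on $U$. Every non-free indecomposable summand $M$ of $T(I)$ satisfies $M\sim T(\det M)$.
\end{thm}
\begin{proof}
We use induction on the number of non-free indecomposable summands of $T(I)$, counted with multiplicity. If there is one, then $M\sim T(I)$ and $\det M\cong I$. Otherwise write $T(I)=T_1\oplus T_2$ with neither summand free. The modules $I_j=\det T_j$ are locally free on $U$, and are not free by Proposition~\ref{split}(1). Hence neither $T(I_j)$ is free. By Proposition~\ref{split}(2) each has fewer non-free summands than $T(I)$, and $M$ is a summand of one of them.
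\end{proof}

\section{A Frobenius Criterion for $\SCM(R)$}

Put $N=R\oplus T$ and $\Lambda=\End_R(N)$. This section proves the following theorem.

\begin{thm}\label{main}
The following conditions are equivalent.\\
\textnormal{(1)} $\SCM(R)$ is a Frobenius category.\\
\textnormal{(2)} $R$ is Gorenstein on $U$, and $\Omega\omega\sim\Omega^{d-1}((\Omega\omega)^*)$.\\
When they hold, the relatively projective objects form $\add N$, and there is a triangle equivalence $\uu{\SCM}(R)\simeq\Dsg(\Lambda)$.
\end{thm}

The injective objects can be found without any hypothesis.

\begin{lemma}\label{injectives}
$\SCM(R)$ has enough relatively injective objects, and they form $\add N$.
\end{lemma}
\begin{proof}
Let $M$ be special. Then $\Ext^1_R(M,R)=0=\Ext^1_R(M,\omega)$, so $\Ext^1_R(M,N)=0$. Choose an exact sequence $0\to M\to\omega^{\oplus n}\to M'\to0$ with $M'\in\CM(R)$. Its pullback along $T(M')\to M'$ is an exact sequence $0\to M\to E\to T(M')\to0$ of special modules. The surjection $E\to\omega^{\oplus n}$ has free kernel, so $E\sim T^{\oplus n}$ by Lemma~\ref{schanuel}. If $M$ is relatively injective, then it is a summand of $E$.
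\end{proof}

Since $R$ is a summand of $N$, the functor $\HH=\Hom_R(N,-)\colon\fmod R\to\fmod\Lambda$ is fully faithful, and it identifies $\add N$ with $\proj\Lambda$. Since $\Ext^1_R(N,R)=0$, it preserves short exact sequences whose first term is free. So for every CM module $M$ we have an exact sequence
\begin{equation}\label{Huniv}
0\to\HH R^{\oplus a}\to\HH T(M)\to\HH M\to0.
\end{equation}

\begin{prop}\label{isolated}
If $\SCM(R)$ is Frobenius, then $R$ is Gorenstein on $U$.
\end{prop}
\begin{proof}
By Lemma~\ref{injectives} the relatively projective objects form $\add N$. A special module $M$ thus has a resolution by objects of $\add N$ which stays exact under both $\HH$ and $\Hom_R(-,N)$, and so $\Ext^i_\Lambda(\HH M,\Lambda)=0$ for $i>0$. By \eqref{Huniv},
\begin{equation}\label{ext2}
\Ext^2_\Lambda(\HH M,\Lambda)=0\quad\text{for all }M\in\CM(R).
\end{equation}

Let $\mathcal S$ consist of the $S\in\fmod\Lambda$ with $\Hom_\Lambda(\HH R,S)=0$. As $\HH R$ is projective, $\mathcal S$ is closed under submodules and quotients. If $\HH N_1\to\HH N_0\to S\to0$ is a projective presentation of $S\in\mathcal S$, then $N_1\to N_0$ is surjective. Its kernel $K$ is CM, and $\HH K$ is a second syzygy of $S$. Hence $\Ext^4_\Lambda(S,\Lambda)=0$ by \eqref{ext2}.

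We deduce that $\Ext^3_\Lambda(S,\Lambda)$ has finite length over $R$ for every $S\in\mathcal S$. Put $S_0=H^0_\m(S)$ and $S_1=S/S_0$, and choose $x\in\m$ acting injectively on $S_1$. Since $\Ext^4_\Lambda(S_1/xS_1,\Lambda)=0$, the element $x$ acts surjectively on $\Ext^3_\Lambda(S_1,\Lambda)$, which therefore vanishes by Nakayama's lemma. So $\Ext^3_\Lambda(S,\Lambda)$ embeds in the finite length module $\Ext^3_\Lambda(S_0,\Lambda)$.

Now take $0\to\Omega T\to F\to T\to0$ with $F$ free, and let $S=\Cok(\HH F\to\HH T)\in\mathcal S$. The functor $\HH$ is fully faithful and preserves extensions by $R$, so it gives an $R$-linear injection
\[
\Ext^1_R(\Omega T,R)\hookrightarrow\Ext^1_\Lambda(\HH\Omega T,\HH R)=\Ext^3_\Lambda(S,\HH R).
\]
Thus $\Ext^1_R(\Omega T,R)$ has finite length, and $T(\Omega T)\to\Omega T$ splits at every $\p\in U$. Consequently $\Ext^1_R(T,\Omega T)_\p$ is a summand of $\Ext^1_R(T,T(\Omega T))_\p$, which is zero because $T$ is relatively projective. It follows that $T_\p$ is free. Then $\omega_\p$ has finite projective dimension by \eqref{univ}, so $R_\p$ is Gorenstein.
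\end{proof}

To find the projective objects we use a duality. Put $DM=\Omega^{d-2}((\Omega M)^*)$.

\begin{lemma}\label{duality}
Suppose that $R$ is Gorenstein on $U$, and let $M$ be special.\\
\textnormal{(1)} $DM$ is special and $DDM\sim M$.\\
\textnormal{(2)} $[\det DM]=(-1)^d[\det M]$ in $\Cl(R)$. If $d\geq3$, then $DM\sim\Omega^{d-3}(M^*)$.\\
\textnormal{(3)} An exact sequence $0\to M'\to M\to M''\to0$ of special modules gives a short exact sequence whose terms are, up to free summands, $DM''$, $DM$ and $DM'$ in this order.
\end{lemma}
\begin{proof}
(1) Consider complexes of free modules
\[
F_2\to F_1\to F_0\to\cdots\to F_{-d}
\]
such that both the complex and its dual are exact except at the two ends. For such a complex, $\Cok(F_1\to F_0)$ is a $d$-th syzygy and is special. By Theorem~\ref{known}(1), $M$ arises in this way. The dual complex, with $F^*_{2-d-i}$ in degree $i$, is of the same kind, and its special module is $\Cok(F_{1-d}^*\to F_{2-d}^*)$. This is a $(d-2)$-th syzygy of $\Cok(F_{-1}^*\to F_0^*)\sim(\Omega M)^*$, so it is $DM$ up to free summands. Dualizing twice gives $DDM\sim M$.

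(2) The first statement is additivity of the determinant. The second follows from the exact sequence $0\to M^*\to F^*\to(\Omega M)^*\to0$, where $F\to M$ is a free cover.

(3) The horseshoe lemma gives an exact sequence of syzygies $0\to K'\to K\to K''\to0$ inside a split sequence $0\to F'\to F\to F''\to0$ of free modules. Since $M'$ is special, $F^*\to F'^*\to K'^*$ is surjective. It factors through $K^*$, so $0\to K''^*\to K^*\to K'^*\to0$ is exact. Now apply the horseshoe lemma $d-2$ more times.
\end{proof}

\begin{prop}\label{projectives}
If $R$ is Gorenstein on $U$, then $\SCM(R)$ has enough relatively projective objects, and they form $\add(R\oplus DT)$.
\end{prop}
\begin{proof}
Let $0\to M\to E\to DT\to0$ be exact with $M$ special. The sequence obtained from it by Lemma~\ref{duality}(3) splits, since $T$ is relatively injective. Hence $DE\sim T\oplus DM$, and so $E\sim DT\oplus M$. Comparing ranks gives $E\cong DT\oplus M$, and the original sequence splits by Theorem~\ref{known}(2). Thus $DT$ is relatively projective.

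For any special $M$, choose $0\to DM\to E\to M'\to0$ with $E\in\add N$ and $M'$ special. Lemma~\ref{duality}(3) gives, after adding free summands, a surjection $P\to M\oplus F$ with special kernel, where $P\in\add(R\oplus DT)$ and $F$ is free. The kernel of the composite $P\to M$ is again special. If $M$ is relatively projective, this composite splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{isolated} we may assume that $R$ is Gorenstein on $U$. From \eqref{univ} we have $\Omega T\sim\Omega\omega$, so the formula in (2) says that $\Omega T\sim\Omega DT$. As $DM$ depends only on $\Omega M$, Lemma~\ref{duality}(1) shows that this is equivalent to
\begin{equation}\label{selfdual}
DT\sim T.
\end{equation}
By Lemma~\ref{injectives} and Proposition~\ref{projectives}, condition (1) says that $\add(R\oplus T)=\add(R\oplus DT)$. Clearly \eqref{selfdual} implies this.

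Conversely assume (1), and let $M$ be a non-free indecomposable summand of $T$. Since $D$ is an additive involution up to free summands, $DM\sim M'$ for a non-free indecomposable $M'$, and by assumption $M'$ is a summand of $T$. If $d$ is even, then $\det M'\cong\det M$, so $M'\cong M$ by Theorem~\ref{summands}. If $d$ is odd and $M'\not\cong M$, then $M\oplus M'$ is a summand of $T$ with trivial determinant, contrary to Proposition~\ref{split}(1). So $DM\sim M$ in both cases, and \eqref{selfdual} follows.

Finally, suppose that the conditions hold. By Theorem~\ref{known}(3), $\HH$ induces a fully faithful triangle functor $\uu\SCM(R)\to\Dsg(\Lambda)$. A projective resolution of $W\in\fmod\Lambda$ has the form $\HH N_\bullet$ with $N_i\in\add N$. Applying $\Hom_\Lambda(\HH R,-)$ shows that $N_\bullet$ is exact in positive degrees, so $K=\ker(N_d\to N_{d-1})$ is CM by the depth lemma. In $\Dsg(\Lambda)$ we have $W\cong\HH K[d+1]\cong\HH T(K)[d+1]$ by \eqref{Huniv}. The essential image is thus a triangulated subcategory containing $\fmod\Lambda$, so the functor is dense.
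\end{proof}

\section{The Criterion in Each Dimension}

For Gorenstein $R$ we have $\SCM(R)=\CM(R)$, which is Frobenius. By Theorem~\ref{main}, it remains to consider an isolated non-Gorenstein point. Recall that $X$ is the blow-up of $\omega$.

\begin{thm}\label{explicit}
Suppose that $R$ is Gorenstein on $U$ but is not Gorenstein.\\
\textnormal{(1)} If $d=2$, then $\SCM(R)$ is Frobenius if and only if $H^1(\cO_X)=0$.\\
\textnormal{(2)} If $d=3$, then $\SCM(R)$ is Frobenius if and only if $\omega\cong\omega^*$. In this case the indecomposable relatively projective objects are $R$ and $\omega$, and $\uu\SCM(R)$ is the $\mathbb Z/2$-graded singularity category of a canonical cover $R\oplus\omega$.\\
\textnormal{(3)} If $d\geq4$ and $\SCM(R)$ is Frobenius, then $d$ is even and $[\omega]$ has infinite order in $\Cl(R)$.\\
\textnormal{(4)} If $d=4$ and $\omega^*$ is generated by two elements, then $\SCM(R)$ is Frobenius, with indecomposable relatively projective objects $R$ and $\omega$.
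\end{thm}

Two parts of the proof require separate arguments. When $d=2$, the closed fibre of $X$ has dimension at most one, so we can choose $J=(u,v)\subseteq\omega$ generating $\cO(1)$.

\begin{lemma}\label{surface}
For $d=2$ the following are equivalent: \textnormal{(a)} $DT\sim T$; \textnormal{(b)} $\omega^2=J\omega$; \textnormal{(c)} $H^1(\cO_X)=0$.
\end{lemma}
\begin{proof}
Lemma~\ref{cech} gives (b)$\Rightarrow$(c). If (c) holds, the Koszul complex $0\to\cO\to\cO(1)^{\oplus2}\to\cO(2)\to0$ gives $\omega^2\subseteq H^0(\cO(2))=J\omega$, which is (b).

Extend $u,v$ to generators $u,v,c_1,\dots,c_s$ of $\omega$. Let $\cQ$ be the cokernel of the resulting map $\cO(-1)\to\cO^{\oplus (s+2)}$, and let $P=H^0(U,\cQ)$. Then $P\sim(\Omega\omega)^*\sim DT$, so $P$ is special. Consider the map $\cO^{\oplus (s+2)}\to\cO(1)^{\oplus(2s+1)}$ given by
\[
(x,y,z_j)\longmapsto(w,p_j,q_j)=(vx-uy,\ uz_j-c_jx,\ vz_j-c_jy).
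\]
On each of the charts where $u$ or $v$ generates $\cO(1)$, it identifies $\cQ$ with the subsheaf defined by the equations $c_jw=uq_j-vp_j$ for $1\leq j\leq s$. Since $\cO(1)$ has the same sections on $X$ as on $U$, we obtain $H^0(X,\cQ)=P$ and so $\cQ=\w P$. Projection to $w$ gives an exact sequence
\begin{equation}\label{Q}
0\to\cO^{\oplus s}\to\cQ\to\cO(1)\to0,
\end{equation}
and the image of $P\to\omega$ is $\{w\in\omega\mid w\omega\subseteq J\omega\}$. Thus (b) holds exactly when $P\to\omega$ is surjective.

If this map is surjective, then $P\sim T$ by Lemma~\ref{schanuel}. Conversely, if $P\sim T$, then $\cQ$ and $\w T$ agree up to trivial summands, so $h^1(\cQ)=s\,h^1(\cO)+h^1(\cO(1))$ by \eqref{length}. Hence \eqref{Q} is exact on global sections.
\end{proof}

\begin{lemma}\label{torsion}
Under the hypotheses of Theorem~\ref{explicit}, if $d\geq4$ and $DT\sim T$, then $[\omega]$ has infinite order.
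\end{lemma}
\begin{proof}
Suppose that $(\omega^n)^{**}=fR$ with $n>0$. Let $R'$ be the normalization of $R$ in the field obtained by adjoining an $n$-th root $g$ of $f$. It is a complete normal local domain, finite over $R$. On its punctured spectrum $U'$, the pullback of $\omega$ is freely generated by $g$. So the pullbacks of $T$ and $T^*$ to $U'$ are iterated extensions of trivial line bundles.

Every complete local domain has a big CM module \cite{Hoc,And}. Let $B$ be one for $R'$; it need not be finitely generated. Writing $\m'$ for the maximal ideal of $R'$, we have
\[
\m'B\neq B,\qquad H^0(U',B)=B,\qquad H^i(U',B)=0\quad(1\leq i\leq d-2).
\]
For an $R$-module $M$ that is locally free on $U$, write $M_B$ for the sheaf on $U'$ defined by $M\otimes_RB$. This construction preserves short exact sequences of such modules. Dimension shifting gives an injection
\[
H^1\bigl(U',(\Omega T^*)_B\bigr)\hookrightarrow H^{d-3}\bigl(U',(\Omega^{d-3}T^*)_B\bigr),
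\]
where $\Omega^iT^*$ means $\Omega^i(T^*)$. The target vanishes, because $\Omega^{d-3}T^*\sim DT\sim T$ and $T_B$ is filtered by copies of $B$. Hence for a free cover $F\to T^*$, the map $F\otimes_RB\to H^0(U',T_B^*)$ is surjective.

Define a surjection $\varphi$ from the pullback of $T^*$ to $\cO_{U'}$ as follows. If $a>0$ in the sequence \eqref{univ} for $\omega$, take the first coordinate of $T^*\to R^{\oplus a}$. If $a=0$, take the trivialization of $\omega^*$. In either case the kernel is filtered by trivial line bundles, so $\varphi$ induces a surjection $H^0(U',T^*_B)\to B$. Therefore the composite $F\otimes_RR'\to H^0(U',\cO)=R'$ becomes surjective after tensoring with $B$. Since $\m'B\neq B$, some $t\in T^*$ is sent to a unit of $R'$.

If $a>0$ this is impossible, since the minimality of \eqref{univ} means that $T^*$ maps into $\m R^{\oplus a}$. If $a=0$, then $t$ generates $\omega^*$ on $U$, so $\omega\cong R$, again a contradiction.
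\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
We use the criterion in the form \eqref{selfdual}. Part (1) is Lemma~\ref{surface}.

If $d$ is odd and $DT\sim T$, then taking determinants gives $\omega\cong\omega^*$. Moreover, whenever $\omega\cong\omega^*$, Theorem~\ref{known}(1) gives
\begin{equation}\label{indextwo}
\Ext^i_R(\omega,R)=0\quad(1\leq i\leq d-2).
\end{equation}
If $d=3$ and $\omega\cong\omega^*$, it follows that $T=\omega$ and $DT\sim\omega^*\cong T$. This proves the equivalence in (2). The rest of (2) follows from Theorem~\ref{main}, since modules over $\End_R(R\oplus\omega)$ are the same as $\mathbb Z/2$-graded modules over a canonical cover \cite[\S2]{DITW}.

If $d\geq5$ is odd and $\SCM(R)$ is Frobenius, then by \eqref{indextwo} we have $T=\omega$, and $\Omega\omega$ is special. Since $T$ is relatively projective, $\Ext^1_R(\omega,\Omega\omega)=0$. So $\omega$ is free, a contradiction. Together with Lemma~\ref{torsion} this proves (3).

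In (4), the kernel of $R^{\oplus2}\to\omega^*$ is reflexive of rank one, so it is isomorphic to $\omega$. Thus $\omega^*$ has depth at least three and $H^1(U,\omega^*)=0$. Every extension of $\omega$ by $R$ therefore splits on $U$, and so splits by reflexivity. Hence $T=\omega$ and $DT\sim\Omega(\omega^*)\cong T$.
\end{proof}

\begin{example}
(1) Complex terminal threefold singularities are isolated. So $\SCM(R)$ is Frobenius for such a singularity exactly when its index is at most two. For a quotient singularity $\mathbb C[[x_1,\dots,x_d]]^G$ with $G$ finite and $d\geq4$, it is Frobenius only in the Gorenstein case.

(2) Let $S\subset\PP^3$ be a smooth cubic surface, and let $R$ be the completed cone over $\PP^1\times S$ with respect to $\cO(1,1)$. It is an isolated singularity of dimension four, and is CM by the K\"unneth formula. The anticanonical bundle is $\cO(2,1)$, so $\omega^*$ is the completion of $\bigoplus_{n\geq0}H^0(\cO(n+1,n))$. This is minimally generated by the two coordinates of $\PP^1$. Thus $R$ is not Gorenstein and $\SCM(R)$ is Frobenius.
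\end{example}

\section{Wunram's Condition in Higher Dimension}

For a CM module $M$, write $M\omega=(M\otimes_R\omega)/\text{torsion}$, and put
\[
\WCM(R)=\{M\in\CM(R)\mid M\omega\in\CM(R)\}.
\]
When $d=2$ this is $\SCM(R)$ by \cite[2.7]{IW1}. So, by Lemma~\ref{surface}, the next theorem also describes the stable category in Theorem~\ref{explicit}(1). In this section $R$ need not be Gorenstein on $U$.

\begin{thm}\label{wunram}
Suppose that $\omega^2=J\omega$ for an ideal $J=(u,v)\subseteq\omega$.\\
\textnormal{(1)} $X$ is Gorenstein, with dualizing sheaf $\pi^!\omega\cong\cO(1)$.\\
\textnormal{(2)} $\WCM(R)$ is closed under extensions and is a Frobenius category. Its relatively projective objects form $\add(R\oplus T)$.\\
\textnormal{(3)} There is a triangle equivalence $\uu\WCM(R)\simeq\Dsg(X)$.
\end{thm}

We keep the hypothesis of the theorem until the end of its proof. By Lemma~\ref{cech}, $H^1$ is right exact on $\coh X$ and vanishes on globally generated sheaves. Hence if $H^1(\cG)=0$ and $\cF$ is globally generated, then $H^1(\cG\otimes\cF)=0$. The sections $u,v$ define a finite morphism $f\colon X\to\PP=\PP^1_R$. For every coherent $\cG$ with $H^1(\cG)=0$, Beilinson's resolution of the diagonal \cite{Bei} gives a functorial exact sequence
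\begin{equation}\label{beilinson}
0\to H^0(\cG)\otimes_R\cO_\PP(-1)\to H^0(\cG(1))\otimes_R\cO_\PP\to f_*(\cG(1))\to0.
\end{equation}
In particular $\cG(1)$ is globally generated.

\begin{lemma}\label{gorenstein}
If $M$ is reflexive, then $H^0(\w M(1))=M\omega$. If $M\in\WCM(R)$, then $\w M$ is a CM sheaf. Moreover $\pi^!\omega\cong\cO(1)$.
\end{lemma}
\begin{proof}
Generators of $M$ give a surjection $\cO^{\oplus n}\to\w M$ whose kernel $\cG$ has $H^1(\cG)=0$. Then $H^1(\cG(1))=0$, so $\omega^{\oplus n}\to H^0(\w M(1))$ is surjective. This is the first claim.

Let $M\in\WCM(R)$ and take $\cG=\w M$ in \eqref{beilinson}. The first two terms have depth $d+1$ at closed points of $\PP$, so the third has depth at least $d$. As $f$ is finite, $\w M$ is CM.

For $M=R$, the sequence resolves $f_*\cO(1)$ by a map $\alpha\colon\cO_\PP(-1)\to\omega\otimes_R\cO_\PP$. Dualize into the dualizing complex $\omega\otimes_R\cO_\PP(-2)[1]$ of $\PP$. Since $\mathbf{R}\!\Hom_R(\omega,\omega)=R$, we find that $f_*((\pi^!\omega)(-1))$ is the cokernel of $\alpha(-1)$, which is $f_*\cO$. An $R$-linear map between torsion-free modules over a ring lying between $R$ and its fraction field is linear over that ring. So this isomorphism is $\cO_X$-linear, and $\pi^!\omega\cong\cO(1)$.
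\end{proof}

This proves part (1). In particular $(-)^\vee$ is an exact duality on CM sheaves, and Grothendieck duality gives
\begin{equation}\label{groth}
\Ext^i_R(H^0(\cG),\omega)\cong H^i(\cG^\vee(1))\quad\text{for $\cG$ CM with $H^1(\cG)=0$.}
\end{equation}
Let $\cE$ be the category of globally generated CM sheaves $\cF$ on $X$ with $H^1(\cF^\vee)=0$. It is closed under extensions. For rational surface singularities, this category and the following equivalence appear in \cite{Ue}.

\begin{lemma}\label{equivalence}
$\WCM(R)$ is closed under extensions, and $H^0\colon\cE\to\WCM(R)$ is an equivalence of exact categories with inverse $M\mapsto\w M$.
\end{lemma}
\begin{proof}
If $M\in\WCM(R)$, then $H^1(\w M^\vee)=\Ext^1_R(M\omega,\omega)=0$ by \eqref{groth}, so $\w M\in\cE$. If $\cF\in\cE$, then $\cF^\vee$ and $\cF^\vee(1)$ have no higher cohomology. By \eqref{groth}, both $M=H^0(\cF)$ and $H^0(\cF(1))$ are CM. As $\cF=\w M$, the latter is $M\omega$. So the functors are inverse equivalences, and $H^0$ is exact on $\cE$.

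Let $0\to M_1\to M_2\to M_3\to0$ be exact with $M_1,M_3\in\WCM(R)$, and let $\cG$ be the kernel of $\w M_2\to\w M_3$. Then $H^0(\cG)=M_1$ and $H^1(\cG)=H^1(\cG(1))=0$. The torsion-free module $H^0(\cG(1))$ contains the reflexive module $M_1\omega$ and agrees with it in codimension one, so the two are equal. Hence $0\to M_1\omega\to M_2\omega\to M_3\omega\to0$ is exact and $M_2\in\WCM(R)$. By \eqref{beilinson} the inclusion $\w M_1\to\cG$ is an isomorphism, so the inverse functor is exact too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wunram}(2) and (3)]
By Lemma~\ref{bundle}, $\w T$ is a vector bundle and there is an exact sequence
\begin{equation}\label{Tdual}
0\to\cO(-1)\to\w T^\vee\to\cO^{\oplus a}\to0.
\end{equation}
An extension $0\to\cO\to\cG\to\w T\to0$ splits on global sections, as $\Ext^1_R(T,R)=0$. A splitting $T\to H^0(\cG)$ induces a splitting $\w T\to\cG$, because $\cG$ is torsion-free. So $\cV=\cO\oplus\w T$ belongs to $\cE$. For $\cF\in\cE$ and $i>0$ we have $\Ext^i(\cV,\cF)=H^i(\cV^\vee\otimes\cF)=0$ and $\Ext^i(\cF,\cV)=H^i(\cF^\vee\otimes\cV)=0$. Thus $\cV$ is relatively projective and relatively injective.

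Let $\cF\in\cE$. Generators of $\Hom(\cV,\cF)$ give an exact sequence $0\to\cG\to\cV^{\oplus n}\to\cF\to0$, where $\cG$ is CM and $H^1(\cG^\vee)=H^1(\cV^\vee\otimes\cG)=0$. Let $\cC$ be the quotient of $\cG$ by the subsheaf generated by its global sections. Then $H^0(\cC)=0$ and $H^1(\w T^\vee\otimes\cC)=0$, so $H^1(\cC(-1))=0$ by \eqref{Tdual}. By \eqref{beilinson} $\cC$ is globally generated, and hence zero. Thus $\cG\in\cE$, and there are enough projectives.

Next, $\cF^\vee(1)$ is globally generated by \eqref{beilinson}, and by \eqref{Tdual} every map $\cO(-1)\to\cF^\vee$ extends to $\w T^\vee$. So generators of $\Hom(\cV^\vee,\cF^\vee)$ give a surjection $(\cV^\vee)^{\oplus n}\to\cF^\vee$. It is surjective on global sections, so its kernel $\cG$ is CM with $H^1(\cG)=0$. The dual sequence $0\to\cF\to\cV^{\oplus n}\to\cG^\vee\to0$ lies in $\cE$, and there are enough injectives. With Lemma~\ref{equivalence} this proves (2).

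By \cite[3.2.7, 3.2.8]{VdB}, if $\mathbf R\pi_*\cO=\cO$ and the fibres have dimension at most one, then a globally generated bundle $\cV$ with $H^1(\cV^\vee)=0$, ample determinant and $\cO$ as a summand induces an equivalence
\[
\mathbf R\!\Hom(\cV,-)\colon\Db(\coh X)\to\Db(\fmod\End(\cV)).
\]
This applies here. By the Koszul complex on $u,v$, the thick subcategory generated by $\cV$ contains every $\cO(n)$, so it is $\Perf X$. Hence $\Dsg(X)\simeq\Dsg(\End(\cV))$, and by Theorem~\ref{known}(3) the natural functor $\uu\cE\to\Dsg(X)$ is fully faithful.

Taking syzygies shows that $\Dsg(X)$ is generated by CM sheaves $\cG$. Dualizing a surjection $\cO(-n)^{\oplus l}\to\cG^\vee$ with $n\geq0$ gives an exact sequence $0\to\cG\to\cO(n)^{\oplus l}\to\cG'\to0$ with $\cG'$ CM and globally generated. Generators of $\Ext^1(\cG',\cO)$ define an extension $0\to\cO^{\oplus b}\to\cF\to\cG'\to0$ with $\cF\in\cE$. In $\Dsg(X)$ we have $\cF\cong\cG[1]$, so the functor is dense.
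\end{proof}

\begin{remark}\label{rational}
Let $R$ be a rational surface singularity. The argument for (c)$\Rightarrow$(b) in Lemma~\ref{surface}, applied on a resolution dominating $X$, gives $\omega^2=J\omega$. Thus Theorem~\ref{explicit}(1) and Theorem~\ref{wunram}(2) each contain \cite[4.2]{IW2}. In the setting of that paper, $X$ is the minimal resolution with its $(-2)$-curves contracted, by Lipman's results \cite{Lip}. So Theorem~\ref{wunram}(3) recovers the equivalence of \cite{IKWY} for the inherited exact structure.

The description \cite[4.5]{IW2} of the projective objects extends as well. In Theorem~\ref{wunram}, suppose that $k$ is algebraically closed and contained in $R$. Then by \cite[Theorem B]{VdB} the non-free indecomposable summands of $T$, up to isomorphism, correspond to the irreducible curves in the closed fibre of $X$.
\end{remark}

\begin{example}
Theorem~\ref{wunram} applies, with $J=\omega$, to every $R$ of CM type two. It applies to the ring defined by the $2\times2$ minors of a generic $2\times n$ matrix, where $\omega=(x,y)^{n-2}$ for the entries $x,y$ of one column, and $J=(x^{n-2},y^{n-2})$.

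It also applies whenever there is a flat local homomorphism $R_0\to R$ with Gorenstein closed fibre, where $R_0$ is a complete rational surface singularity with infinite residue field. Indeed $\omega=\omega_{R_0}R$, so this follows from Remark~\ref{rational}. For instance, if $R_0$ is not Gorenstein and $R=R_0[[t_1,\dots,t_n]]$ with $n\geq1$, then $\WCM(R)$ is Frobenius, whereas by Proposition~\ref{isolated} $\SCM(R)$ is not.
\end{example}

\begin{thebibliography}{IKWY}
\bibitem[An]{And} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.
\bibitem[AV]{AV} M.~Artin and J.-L.~Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.
\bibitem[AB]{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).
\bibitem[Be]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.
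\bibitem[Bu]{Buch} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.
\bibitem[DITW]{DITW} H.~Dao, O.~Iyama, R.~Takahashi and M.~Wemyss, \emph{Gorenstein modifications and $\mathbb Q$-Gorenstein rings}, J. Algebraic Geom. \textbf{29} (2020), 729--751.
\bibitem[EG]{EG} E.~G.~Evans and P.~Griffith, \emph{Syzygies}, London Math. Soc. Lecture Note Ser. \textbf{106}, Cambridge Univ. Press, 1985.
\bibitem[F]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Ha]{Hap} D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge Univ. Press, 1988.
\bibitem[Ho]{Hoc} M.~Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. in Math. \textbf{24}, Amer. Math. Soc., 1975.
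\bibitem[IKWY]{IKWY} O.~Iyama, M.~Kalck, M.~Wemyss and D.~Yang, \emph{Frobenius categories, Gorenstein algebras and rational surface singularities}, Compos. Math. \textbf{151} (2015), 502--534.
\bibitem[IW1]{IW1} O.~Iyama and M.~Wemyss, \emph{The classification of special Cohen--Macaulay modules}, Math. Z. \textbf{265} (2010), 41--83.
\bibitem[IW2]{IW2} O.~Iyama and M.~Wemyss, \emph{A new triangulated category for rational surface singularities}, Illinois J. Math. \textbf{55} (2011), 325--341.
\bibitem[L]{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.
\bibitem[M]{Miy} T.~Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. \textbf{7} (1967), 65--69.
\bibitem[U]{Ue} H.~Uehara, \emph{Special Cohen--Macaulay sheaves on partial resolutions of rational surfaces singularities}, arXiv:2609.30645.
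\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.
\bibitem[W]{Wun} J.~Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.
\end{thebibliography}

\end{document}
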